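\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ini}{in}
\newcommand{\GGIN}{G\textrm{-}\mathrm{GIN}}

\begin{document}

\title[The colorful fractional Helly theorem for $d$-Leray complexes]{Artinian reductions and a short proof of the optimal colorful fractional Helly theorem for $d$-Leray complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McGinnis recently proved the optimal colorful fractional Helly theorem for $d$-Leray complexes. He deduced it, by way of colored algebraic shifting, from a regularity bound involving multi-graded generic initial ideals.

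We give a one-page proof that uses neither initial ideals nor shifting. Modulo suitable linear forms in each color, the Stanley--Reisner ring of a $d$-Leray complex vanishes in degree $d+1$, and the theorem follows by counting dimensions. The lemma on Koszul homology behind this vanishing also gives short proofs of McGinnis's theorem on colored shifting and of his regularity bound, both in full generality.
\end{abstract}

\maketitle

\section{Introduction}

Fix an infinite field $\Bbbk$, and give $S=\Bbbk[x_1,\dots,x_n]$ its usual grading. For a homogeneous ideal $I$, the \textit{regularity} of $A=S/I$ is
\[
\reg(A)=\max\{q-i\mid \Tor^S_i(\Bbbk,A)_q\neq0\}.
\]
This invariant enters combinatorics through the Stanley--Reisner ideal $I_\Delta$ of a simplicial complex $\Delta$. We identify the vertices of $\Delta$ with the variables, so that $I_\Delta$ is spanned by the monomials whose support is not a face. Whenever a simplicial complex is involved, $\Bbbk$ has characteristic $0$.

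\begin{theorem}[Hochster's formula \cite{Hochster}]\label{thm:Hochster}
For all $i$ and $q$,
\[
\dim_\Bbbk\Tor^S_i(\Bbbk,S/I_\Delta)_q=\sum_{|W|=q}\dim_\Bbbk\tilde H_{q-i-1}(\Delta[W];\Bbbk),
\]
where $\Delta[W]$ is the subcomplex induced on the set of vertices $W$.
\end{theorem}

One calls $\Delta$ \textit{$d$-Leray} if none of its induced subcomplexes has reduced rational homology in dimension $d$ or higher. By Theorem \ref{thm:Hochster}, this amounts to $\reg(S/I_\Delta)\le d$.

Nerves of finite families of convex sets in $\mathbb R^d$ are $d$-Leray, and many Helly-type theorems depend only on this property. Examples are the optimal fractional Helly theorem of Kalai \cite{Kalai} and Eckhoff \cite{Eckhoff}, see \cite{AKMM}, and the colorful Helly theorem, see Kalai and Meshulam \cite{KM}. Fl{\o}ystad \cite{Floystad} studied the latter in terms of free resolutions. Kim \cite{Kim} conjectured the optimal bound in the colorful fractional Helly theorem for convex sets. Bulavka, Goodarzi and Tancer \cite{BGT} proved it for all $d$-collapsible complexes (see also \cite{CCKK}), and conjectured that it holds for $d$-Leray complexes.

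McGinnis \cite{McGinnis} settled this conjecture in three steps. He first bounds regularity from below in terms of a multi-graded generic initial ideal, by extending the theory of almost regular sequences to forms of higher degree. He then combines this bound with the Bayer--Stillman theorem \cite{BS} and with results on the Betti numbers of shifted complexes to exclude certain faces from the colored algebraic shifting of $\Delta$. Finally, he uses the fact that colored shifting preserves flag face numbers.

We show that all three steps can be avoided. If every face has at most $r_j$ vertices of color $j$, then dividing the Stanley--Reisner ring by $r_j$ suitable linear forms in each color $j$ leaves a finite-dimensional algebra. A finite-dimensional quotient by linear forms vanishes in all degrees above the regularity, \emph{whether or not the forms are generic}. Thus nothing is lost by making the forms respect the colors, and the conjectured bound can be read off in multi-degree $(1,\dots,1)$.

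\subsection{Main results}

The three theorems below are due to McGinnis, and our contribution is their proofs. Let $X_j=\{x_{1,j},\dots,x_{n_j,j}\}$, $1\le j\le c$, be disjoint nonempty sets of variables, which we call \textit{colors}. Let $X$ be their union, and give $R=\Bbbk[X]$ the $\mathbb N^c$-grading by color. Regularity always refers to the total degree. For a complex $\Delta$ on $X$, let $f_{\mathbf t}(\Delta)$ count the faces of \textit{type} $\mathbf t\in\mathbb N^c$, meaning those with $t_j$ vertices in $X_j$ for each $j$. Throughout, $r_j$ denotes an integer with $0\le r_j\le n_j$.

\begin{restatable}[{\cite[Theorem 1.9]{McGinnis}}]{theorem}{HellyMain}\label{thm:Helly}
Let $\Delta$ be a $d$-Leray complex on $X_1\cup\dots\cup X_{d+1}$.
\begin{itemize}
\item[(a)] If every face has at most $r_j$ vertices in $X_j$ for each $j$, then
\[
f_{(1,\dots,1)}(\Delta)\le n_1\cdots n_{d+1}-(n_1-r_1)\cdots(n_{d+1}-r_{d+1}).
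\]
\item[(b)] If $f_{(1,\dots,1)}(\Delta)\ge\alpha n_1\cdots n_{d+1}$ with $\alpha\in(0,1]$, then some $X_j$ contains a face with at least $(1-(1-\alpha)^{1/(d+1)})n_j$ vertices.
\end{itemize}
\end{restatable}

The whole proof consists of Lemma \ref{lem:descent}, Corollary \ref{cor:artinian} and Section \ref{sec:Helly}. It uses only Hochster's formula and the basic properties of the Koszul complex.

The other two theorems are the steps through which Theorem \ref{thm:Helly} is reached in \cite{McGinnis}. They are no longer needed for that purpose, but they say more, so we prove them too. They concern the multi-graded generic initial ideal $\GGIN(I)$ and the colored algebraic shifting $\Delta^{cs}$, which are recalled in Sections \ref{sec:gin} and \ref{sec:shifting}. All monomial orders are reverse lexicographic, with $x_{1,j}>\dots>x_{n_j,j}$ for each $j$. For sets of variables, $Z>Y$ means that each member of $Z$ exceeds each member of $Y$.

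Given $F\subseteq X$, put $\tau_j=\min\{|F\cap X_j|,d+1\}$. Let $g_j(F)$ be the number of $x_{i,j}\in F$ with $i<n_j-r_j+\tau_j$ if this number is at least $\tau_j$, and let $g_j(F)=0$ otherwise.

\begin{restatable}[{\cite[Theorem 1.8 and Corollary 1.10]{McGinnis}}]{theorem}{ShiftMain}\label{thm:shift}
Let $\Delta$ be a $d$-Leray complex on $X$ in which every face has at most $r_j$ vertices in $X_j$ for each $j$. Put $Z=\{x_{i,j}\mid i\le n_j-r_j\}$ and $Y=X\setminus Z$, and use an order with $Z>Y$. Then $\sum_jg_j(F)\le d$ for every face $F$ of $\Delta^{cs}$. Consequently, $f_{\mathbf t}(\Delta)$ is at most the number of sets of type $\mathbf t$ all of whose subsets satisfy this inequality.
\end{restatable}

Write $R_j=\Bbbk[X_j]$, and $I_j=I\cap R_j$ for an ideal $I\subset R$. The last theorem holds over every infinite field.

\begin{restatable}[{\cite[Theorem 1.7]{McGinnis}}]{theorem}{RegMain}\label{thm:reg}
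Let $T\subseteq\{1,\dots,c\}$. For $j\in T$, let $1\le i_j\le n_j$, and put $Z_j=\{x_{1,j},\dots,x_{i_j,j}\}$ and $Y_j=X_j\setminus Z_j$. Let $Z=\bigcup_{j\in T}Z_j$ and $Y=\bigcup_{j\in T}Y_j$, and use an order with $Z>Y$. Let $I\subset R$ be a multi-homogeneous ideal and $J=\GGIN(I)$. If monomials $a_j\in R_j$ and integers $e_j\ge1$ satisfy
\[
x_{i_j,j}^{e_j}\,a_j\in J_j+(Y_j)\quad\text{for all }j\in T,\qquad\text{and}\qquad\prod_{j\in T}a_j\notin J+(Y),
\]
then $\reg(R/I)\ge\sum_{j\in T}\deg a_j$.
\end{restatable}

The statement in \cite{McGinnis} has one more hypothesis, an inequality involving auxiliary exponents. It can always be met by taking those exponents large, and they do not occur in our proof. That paper also shows that the bound on $f_{\mathbf t}(\Delta)$ is tight and gives a lower bound on the topological Betti numbers of $\Delta$. We do not revisit these two results.

\section{Koszul homology and preliminary results}

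Let $\mathfrak m=(x_1,\dots,x_n)\subset S$. Our chain complexes have finitely many nonzero terms. These terms are $\mathbb Z$-graded $S$-modules, not necessarily finitely generated, and all maps preserve the grading. Everything said about $S$ applies to $R$ with its total degree.

For a linear form $z$, let $K(z)$ be the complex $S(-1)\xrightarrow{z}S$ in homological degrees $1$ and $0$. For a finite list $Y$ of linear forms and $A=S/I$, put $K(Y)=\bigotimes_{y\in Y}K(y)$ and $K(Y;A)=A\otimes K(Y)$. We recall the following from \cite[Section 1.6]{BH}. The homology of $K(Y;A)$ is annihilated by $I+(Y)$, and its zeroth homology is $A/YA$. If $Y$ is a basis of the linear forms, then $H_i(K(Y;A))=\Tor_i^S(\Bbbk,A)$. Finally, for every complex $L$ there are exact sequences
\begin{equation}\label{eq:LES}
H_{i+1}(L)_{q+1}\longrightarrow H_{i+1}(L\otimes K(z))_{q+1}\longrightarrow H_i(L)_q\xrightarrow{\ \pm z\ }H_i(L)_{q+1}.
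\end{equation}

\begin{definition}
A complex $L$ is \textit{$d$-bounded} if $H_i(L)_q=0$ whenever $q>d+i$. It is \textit{torsion} if each of its homology classes is annihilated by a power of $\mathfrak m$, or equivalently, if the localization $L_x$ is exact for every variable $x$.
\end{definition}

The key lemma uses \eqref{eq:LES} in the manner of Aramova and Herzog \cite{AH}, but it places no condition on the linear forms.

\begin{lemma}\label{lem:descent}
Let $L$ be a torsion complex and $Z$ a finite list of linear forms. If $L\otimes K(Z)$ is $d$-bounded, then so is $L$.
\end{lemma}

\begin{proof}
By \eqref{eq:LES}, tensoring with $K(z)$ keeps a complex torsion. By induction we may therefore assume that $Z$ is a single form $z$. For every $q>d+i$ the second term of \eqref{eq:LES} is zero, so $z\colon H_i(L)_q\to H_i(L)_{q+1}$ is injective. Hence all powers of $z$ are injective on $H_i(L)_q$ for such $q$. Since $L$ is torsion, $H_i(L)_q=0$.
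\end{proof}

We obtain a form of the classical bound of reduction numbers by regularity, see Trung \cite{Trung}.

\begin{corollary}\label{cor:artinian}
Let $A=S/I$ have regularity at most $d$, and let $Y$ be a linearly independent list of linear forms such that $\dim_\Bbbk A/YA<\infty$. Then $(A/YA)_q=0$ for all $q>d$.
\end{corollary}

\begin{proof}
The complex $L=K(Y;A)$ is torsion, because $I+(Y)$ contains a power of $\mathfrak m$. Extend $Y$ by a list $Z$ to a basis of the linear forms. Then $L\otimes K(Z)$ has homology $\Tor^S(\Bbbk,A)$, so it is $d$-bounded. By Lemma \ref{lem:descent}, $H_0(L)=A/YA$ vanishes above degree $d$.
\end{proof}

A reader interested only in Theorem \ref{thm:Helly} may now go to Section \ref{sec:Helly}.

\subsection{The multi-graded generic initial ideal}\label{sec:gin}

The group $G=\prod_j\mathrm{GL}_{n_j}(\Bbbk)$ acts on $R$ by changing coordinates within each color. We say that a property holds for \textit{generic} $u\in G$ if it holds on a nonempty Zariski open set. Since $\Bbbk$ is infinite, finitely many such properties can be imposed at once. We use two standard facts about a multi-homogeneous ideal $I\subset R$.
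\begin{itemize}
\item[(G1)] The ideal $\ini(uI)$ is constant for generic $u$, and this defines $J=\GGIN(I)$. In characteristic $0$ it is \textit{strongly color-stable}: if $m$ is a monomial and $mx_{i,j}\in J$, then $mx_{i',j}\in J$ for all $i'<i$. See \cite{BN}.
\item[(G2)] For generic $u$, the sequence $x_{n_j,j},\dots,x_{1,j}$ is \textit{almost regular} on $R_j/uI_j$. This means that each of its terms acts with finite-dimensional kernel on the quotient by the preceding terms. This fact concerns a single color; see \cite{BS} or \cite[Section 4.3]{HH}.
\end{itemize}

As in \cite{McGinnis}, the hypothesis $Z>Y$ enters through a familiar property of the reverse lexicographic order.

\begin{lemma}\label{lem:revlex}
Suppose that $Z>Y$ and that $Y\cup Z$ is a union of colors. Let $I$ be a multi-homogeneous ideal, and let $f\in\Bbbk[Z]$ be nonzero and multi-homogeneous. If $f\in I+(Y)$, then $\ini(f)\in\ini(I)$.
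\end{lemma}

\begin{proof}
Choose $h\in(Y)$ of the same multi-degree as $f$ with $f+h\in I$. Each term of $h$ lies in $\Bbbk[Y\cup Z]$ and involves a variable of $Y$, so it is smaller than every term of $f$. Thus $\ini(f)=\ini(f+h)$.
\end{proof}

\subsection{Colored algebraic shifting}\label{sec:shifting}

Let $\Phi$ be the operation on monomials that acts separately in each color by
\[
x_{i_1,j}x_{i_2,j}\cdots x_{i_s,j}\longmapsto x_{i_1,j}x_{i_2+1,j}\cdots x_{i_s+s-1,j}\qquad(i_1\le\dots\le i_s).
\]
It is defined as long as the new indices are at most $n_j$, which is the case for the minimal generators of $\GGIN(I_\Delta)$. By definition, their images generate the Stanley--Reisner ideal of $\Delta^{cs}$. One has $f_{\mathbf t}(\Delta^{cs})=f_{\mathbf t}(\Delta)$ for all $\mathbf t$. See \cite{BN,Murai} for these facts.

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:Helly}}\label{sec:Helly}

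For each $j$, let $\Theta_j$ be a list of $r_j$ linear forms in $X_j$. We call $\Theta=\bigcup_j\Theta_j$ \textit{admissible} if, for each $j$, any $r_j$ columns of the $r_j\times n_j$ coefficient matrix of $\Theta_j$ are linearly independent. The forms in $\Theta$ are then linearly independent. By the Vandermonde determinant, one admissible choice is
\[
\Theta_j=\Big\{\sum_{i=1}^{n_j}i^{\,p}x_{i,j}\ \Big|\ 0\le p<r_j\Big\}.
\]
Parameters that respect a coloring go back to Stanley \cite{Stanley}, and such block matrices are used in the exterior algebra argument of \cite{BGT}. The finiteness argument in the next proof is the standard one for the criterion of Kind and Kleinschmidt \cite{KK}.

\begin{lemma}\label{lem:vanishing}
Let $\Delta$ be a $d$-Leray complex on $X$ in which every face has at most $r_j$ vertices in $X_j$ for each $j$. If $\Theta$ is admissible, then $B=R/(I_\Delta+(\Theta))$ vanishes in all total degrees greater than $d$.
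\end{lemma}

\begin{proof}
By Theorem \ref{thm:Hochster} and Corollary \ref{cor:artinian}, it suffices to show that $B$ is finite-dimensional. We show that it is spanned by the square-free monomials.

Let $m$ be a monomial with support $F$, divisible by $x^2$ for some $x\in X_j$. If $F\notin\Delta$, then $m=0$ in $B$. Otherwise $|F\cap X_j|\le r_j$, so the columns indexed by $F\cap X_j$ are independent. Some linear combination of $\Theta_j$ therefore has the form $x-\sum_{y\notin F}\lambda_yy$, and in $B$ we get
\[
m=\sum_{y\notin F}\lambda_y\,y\,(m/x).
\]
The monomial $y(m/x)$ has support $F\cup\{y\}$. The claim follows by descending induction on $|F|$.
\end{proof}

\HellyMain*

\begin{proof}
(a) Choose an admissible $\Theta$. The ring $R/(\Theta)$ is a polynomial ring with $n_j-r_j$ variables of color $j$, so its component of multi-degree $\mathbf 1=(1,\dots,1)$ has dimension $\prod_j(n_j-r_j)$. This component has total degree $d+1$, so $(I_\Delta)_{\mathbf 1}$ maps onto it by Lemma \ref{lem:vanishing}. The non-faces of type $\mathbf 1$ form a basis of $(I_\Delta)_{\mathbf 1}$. Hence
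\[
\prod_jn_j-f_{\mathbf 1}(\Delta)\ \ge\ \prod_j(n_j-r_j).
\]

(b) Let $r_j$ be the largest size of a face contained in $X_j$. By (a), $\prod_j(1-r_j/n_j)\le1-\alpha$, so one of the $d+1$ factors is at most $(1-\alpha)^{1/(d+1)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shift}}

This theorem is a translation of Lemma \ref{lem:vanishing} into the language of shifting.

\ShiftMain*

\begin{proof}
Let $J=\GGIN(I_\Delta)$. For generic $u\in G$ we have $J=\ini(uI_\Delta)$, and $u^{-1}Y$ is admissible. By Lemma \ref{lem:vanishing}, $uI_\Delta+(Y)$ contains all forms of degree greater than $d$. By Lemma \ref{lem:revlex},
\begin{equation}\label{eq:contains}
J\text{ contains every monomial in $Z$ of degree greater than }d.
\end{equation}

Suppose that $\sum_jg_j(F)>d$, and let $T=\{j\mid g_j(F)>0\}$. Either $\tau_j=d+1$ for some $j\in T$, or $\tau_j=|F\cap X_j|\ge g_j(F)$ for all $j\in T$. In both cases $\sum_{j\in T}\tau_j>d$. For $j\in T$, let $v_{1,j}<\dots<v_{\tau_j,j}$ be the $\tau_j$ smallest indices of vertices in $F\cap X_j$. Since $g_j(F)>0$, we have $v_{p,j}-p+1\le v_{\tau_j,j}-\tau_j+1\le n_j-r_j$. Thus
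\[
m=\prod_{j\in T}\prod_{p=1}^{\tau_j}x_{v_{p,j}-p+1,\,j}
\]
lies in $J$ by \eqref{eq:contains}, and the support of $\Phi(m)$ is contained in $F$.

Starting from $m$, repeatedly divide by a variable whose index is the largest present in its color, for as long as this can be done without leaving $J$. Call the result $m'$. Then $\Phi(m')$ divides $\Phi(m)$. Moreover, $m'$ is a minimal generator of $J$. Indeed, if $m'/x_{i,j}\in J$, then strong color-stability gives $m'/x_{k,j}\in J$ for the largest index $k$ of color $j$ in $m'$, and the process would have continued. So the support of $\Phi(m')$ is a non-face of $\Delta^{cs}$ contained in $F$, and $F\notin\Delta^{cs}$.

The last assertion follows because $f_{\mathbf t}(\Delta)=f_{\mathbf t}(\Delta^{cs})$ and subsets of faces are faces.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}

Here the quotient by $Y$ need not be finite-dimensional, so we need a relative version of Corollary \ref{cor:artinian}. It follows from Lemma \ref{lem:descent} and two standard properties of the \v Cech complex, whose proofs we recall.

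\begin{lemma}\label{lem:relative}
Let $A=S/I$ have regularity at most $d$, and let $Y$ be a set of variables. If $L$ is a torsion complex and $\phi\colon L\to K(Y;A)$ is a map of complexes, then the induced map $H_0(L)\to A/YA$ is zero in all degrees greater than $d$.
\end{lemma}

\begin{proof}
Let $C=\bigotimes_{i=1}^n(S\to S_{x_i})$, with each factor in homological degrees $0$ and $-1$, and let $C\to C_0=S$ be the projection. The following hold for every complex $N$.
\begin{itemize}
\item[(i)] $C\otimes N$ is torsion. Indeed, inverting $x_i$ makes the $i$th factor of $C$ contractible.
\item[(ii)] If $N$ is torsion, then $C\otimes N\to N$ is an isomorphism on homology. Indeed, this map is onto, and its kernel has a finite filtration whose quotients are shifts of the exact complexes $N_m$, for monomials $m\neq1$.
\end{itemize}
Now let $N=K(Y;A)$, and let $Z$ consist of the variables outside $Y$. The complex $N\otimes K(Z)$ has homology $\Tor^S(\Bbbk,A)$, so it is torsion and $d$-bounded. By (ii), $C\otimes N\otimes K(Z)$ is $d$-bounded. By (i) and Lemma \ref{lem:descent}, so is $C\otimes N$. Applying (ii) to $L$, we see that the map in question factors as
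\[
H_0(L)\cong H_0(C\otimes L)\longrightarrow H_0(C\otimes N)\longrightarrow H_0(N),
\]
and $H_0(C\otimes N)$ vanishes above degree $d$.
\end{proof}

Following \cite{McGinnis}, we lift each $a_j$ to a polynomial and multiply the lifts. Lemma \ref{lem:relative} then replaces both the construction of higher Koszul cycles and the degree estimates for powers of variables that are used there.

\RegMain*

\begin{proof}
Replace $I$ by $uI$ for generic $u$, which does not change the regularity. By (G1) and (G2), we now have $J=\ini(I)$, and $x_{n_j,j},\dots,x_{1,j}$ is almost regular on $A_j=R_j/I_j$ for each $j$.

Let $j\in T$ and write $z_j=x_{i_j,j}$. No variable of $Y$ divides $a_j$, so $z_j^{e_j}a_j\in J_j$. As $I$ is multi-homogeneous, $z_j^{e_j}a_j=\ini(p_j)$ for a homogeneous $p_j\in I_j$. Since $z_j$ is the smallest variable of $Z_j$ and the order is reverse lexicographic, every term of $p_j$ outside $(Y_j)$ is divisible by $z_j^{e_j}$. Write the sum of these terms as $z_j^{e_j}f_j$. Then $f_j\in\Bbbk[Z_j]$ is homogeneous, and
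\begin{equation}\label{eq:lift}
\ini(f_j)=a_j,\qquad z_j^{e_j}f_j\in I_j+(Y_j).
\end{equation}
The product $f=\prod_{j\in T}f_j$ has initial monomial $\prod_{j\in T}a_j\notin J$, so $f\notin I+(Y)$ by Lemma \ref{lem:revlex}. For $j\notin T$ put $Y_j=X_j$ and $f_j=1$, and let $Y'=\bigcup_{j=1}^cY_j$. Since $f$ has degree zero in the colors outside $T$, we also have $f\notin I+(Y')$.

Let $L_j$ be the subcomplex of $K(Y_j;A_j)$ obtained by replacing the zeroth term $A_j$ with its ideal $(Y_j,f_j)A_j$. We claim that $L_j$ is torsion over $R_j$. This is clear for $j\notin T$, where $L_j=K(X_j;A_j)$. Let $j\in T$ and invert a variable $x\in X_j$. This kills the finite-dimensional kernels in (G2), so each of $x_{n_j,j},\dots,x_{i_j+1,j},z_j$ acts injectively on $(A_j)_x$ modulo its predecessors. In particular the higher Koszul homology of $Y_j$ on $(A_j)_x$ vanishes, that is, $H_i(L_j)_x=0$ for $i>0$. By \eqref{eq:lift} and the injectivity of $z_j$, we get $f_j\in Y_j(A_j)_x$, that is, $H_0(L_j)_x=0$. This proves the claim.

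By the K\"unneth formula, $L=L_1\otimes_\Bbbk\dots\otimes_\Bbbk L_c$ is a torsion complex over $R=R_1\otimes_\Bbbk\dots\otimes_\Bbbk R_c$. Multiplication $A_1\otimes_\Bbbk\dots\otimes_\Bbbk A_c\to R/I$ is $R$-linear, so it gives a map of complexes
\[
L\subseteq K(Y';A_1\otimes_\Bbbk\dots\otimes_\Bbbk A_c)\longrightarrow K(Y';R/I).
\]
On zeroth homology, this map sends the class of $f_1\otimes\dots\otimes f_c$ to the nonzero class of $f$ in $R/(I+(Y'))$. Lemma \ref{lem:relative} gives $\reg(R/I)\ge\deg f=\sum_{j\in T}\deg a_j$.
\end{proof}

\end{document}
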